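# Fully dynamic maximal matching in O(1) update time with O(1) worst-case recourse

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a randomized algorithm that maintains a maximal matching under edge insertions and deletions in expected amortized $O(1)$ time, and changes only $O(1)$ matched edges in every update. Say that an edge is *evicted* if it leaves the matching while it is still in the graph. For every $k\ge1$, the algorithm can restrict itself to at most two evictions in every $k$th update and none in the others. Its expected amortized update time is then $O(k)$. Under the online matrix-vector conjecture, this trade-off is optimal up to a factor $k^{o(1)}$ for polynomial $k$. Under the same conjecture, an adaptive adversary forces update time $n^{1-O(1/\log k)}$ already for constant $k$.

## 1 Introduction

Let $G$ be a graph on $n$ vertices that starts with no edges and undergoes edge insertions and deletions. A matching $M$ of $G$ is *maximal* if every edge has a matched endpoint. An algorithm that maintains such a matching has two natural costs. One is its update time. The other is its *recourse*, the number of edges that enter or leave $M$ in an update. Recourse matters whenever matched edges are commitments that are expensive to undo.

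The naive algorithm scans the neighbors of any vertex that loses its mate. It evicts nothing and has constant recourse, but it takes $\Theta(n)$ time. Baswana, Gupta and Sen [1] showed that $t$ updates can be processed in $O(t\log n)$ expected time, and in $O(t\log n+n\log^2 n)$ time with high probability. Solomon [10] improved both bounds to $O(t)$. These algorithms assume an *oblivious* adversary, who fixes the updates in advance. They gain their speed from cascades of evictions, whose cost is bounded only in the amortized sense.

Later work does not give constant recourse in every update either.

- The algorithm of Behnezhad et al. [2] has constant recourse in expectation and polylogarithmic update time.
- The high-probability worst-case algorithm of Bernstein, Forster and Henzinger [5] switches between several matchings.
- Solomon and Solomon [11] give a general transformation that achieves constant worst-case recourse. It nearly preserves the approximation ratio, but it does not preserve maximality.

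We show that optimal time and optimal recourse can be had together.

**Theorem 1.1.** For every integer $k\ge1$, a maximal matching can be maintained so that only every $k$th update evicts edges, and it evicts at most two. Any fixed sequence of $t$ updates takes $O(kt)$ time in expectation, and $O(k(t+n\log n))$ time with high probability.

Maximality and the bound on evictions hold for every outcome of the random choices. For $k=1$ the expected time matches that of [10], and no update changes more than nine edges of $M$. To our knowledge, no earlier algorithm combined constant worst-case recourse with even polylogarithmic update time.

At the update time of [1], a single eviction is enough.

**Theorem 1.2.** A maximal matching can be maintained with at most one eviction per update. Any fixed sequence of $t$ updates takes $O(t\log n)$ time in expectation, and $O((t+n)\log n)$ time with high probability.

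Our lower bounds assume the online matrix-vector (OMv) conjecture [8]. They allow polynomial preprocessing, and they apply even when evictions are bounded only on average.

**Theorem 1.3.** Assume the OMv conjecture. Fix $0<\kappa\le1$ and $0<\delta<1$, and let $k=n^\kappa$. No algorithm maintains a maximal matching over every fixed sequence of $t$ updates with $O(t/k)$ expected evictions and $O(t\,k^{1-\delta})$ expected time.

In particular, an algorithm with no evictions needs update time $n^{1-o(1)}$, whereas one eviction per update brings the time down to $O(\log n)$.

Baswana, Gupta and Sen asked how essential randomization is for this problem. The best published deterministic bound is $n^{1/2+o(1)}$, due to Chuzhoy, Khanna and Song [6], improving on [4]. Oblivious and adaptive adversaries have been conditionally separated for maximal independent set and maximal clique [3]. We obtain such a separation for maximal matching when evictions are limited.

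**Theorem 1.4.** Assume the OMv conjecture. For every $0<\delta<1$ there is a constant $k=2^{O(1/\delta)}$ with the following property. No algorithm maintains a maximal matching over every adaptively chosen sequence of $t$ updates with at most $t/k$ expected evictions and $O(t\,n^{1-\delta})$ expected time.

Theorem 1.4 applies in particular to deterministic algorithms. With the same eviction budget, Theorem 1.1 gives constant update time against an oblivious adversary.

## 2 An overview

We use the hierarchy of [1]. Each vertex has a level, and each edge is owned by an endpoint of highest level. A vertex at level $\ell$ that has about $12^\ell$ lower neighbors may take a random one as its mate. The adversary then needs many deletions to hit the chosen edge, and these deletions pay for the work. As in [10], a vertex rises only when the algorithm has a reason to look at it.

In [1] and [10], the vertices that lose their mates in such a step take random mates in turn, which causes the cascade. We stop after one step and restore maximality naively. The resulting edges are predictable, so the adversary can delete them at once and make us scan the same expensive vertices repeatedly.

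The remedy is to spend each permitted random step on the *most expensive* vertex that needs one. The naive work done since the previous step then consists of $O(k)$ operations, each no more expensive than the step itself. So the random steps pay for all of it.

For the lower bounds, we attach a pendant edge to every vertex of a bipartite graph, so that vertices can be switched on and off. Maximality then reveals whether two sets of vertices are adjacent, except at vertices that the algorithm has hidden by evictions. Against an oblivious adversary we examine the hidden vertices by brute force. An adaptive adversary can expose them again and recurse on them, which gives a much stronger bound.

### 2.1 Organization of the paper

Section 3 describes the data structure and a probabilistic lemma shared by both algorithms. Section 4 proves Theorem 1.2, and Section 5 proves Theorem 1.1. Section 6 contains the lower bounds.

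## 3 Preliminaries

The algorithm stores $M$ explicitly and reports its changes after each update. A vertex is *free* if it is unmatched. An update *evicts* an edge if the edge is in $M$ before the update and is in $G$ but not in $M$ afterwards.

We work on a word RAM with uniform random integers. Edges are located by a dictionary that takes constant time with high probability [7], and arrays are initialized lazily. "With high probability" means with probability at least $1-n^{-c}$ for any desired constant $c$.

**Observation 3.1.** An update with $e$ evictions adds at most $2e+2$ edges to $M$ and changes at most $3e+3$ edges.

**Proof.** The previous matching was maximal. So every added edge, other than a newly inserted one, has an endpoint that lost its matched edge in this update. A deletion removes at most $e+1$ edges from $M$, and an insertion removes $e$. ∎

### Levels and ownership

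Each vertex $v$ has an integer $\operatorname{level}(v)\ge0$, initially $0$. Each edge is owned by one endpoint, whose level is at least that of the other. Vertex $v$ keeps the following doubly linked lists, with their sizes:

- $O_v$, the edges that it owns;
- $E_v^j$ for each $j\ge\operatorname{level}(v)$, its other edges whose owner is at level $j$;
- $F_v$, its other edges whose owner is free.

The first two kinds of list come from [1]. Having owners announce that they are free comes from [9, 10]. Inserting or deleting an edge in these lists takes $O(1)$ time.

Let $\phi_v(j)$ be the number of neighbors of $v$ whose level is less than $j$.

**Lemma 3.2.** Let $j\ge\operatorname{level}(v)$. All the values $\phi_v(i)$ with $\operatorname{level}(v)<i\le j+1$ can be computed in increasing order in $O(j+1)$ total time. Each of the following takes $O(\phi_v(j+1)+j+1)$ time:

- listing the neighbors of $v$ of level at most $j$;
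- finding a free neighbor of $v$, or learning that there is none;
- marking $v$ as free or as matched;
- moving $v$ to any level that is at most $j$.

**Proof.** For $i>\operatorname{level}(v)$ we have
$$\phi_v(i)=|O_v|+\sum_{\operatorname{level}(v)\le h<i}|E_v^h|,$$
and the same lists enumerate these neighbors. A free neighbor is found by scanning $O_v$ and looking at the head of $F_v$. Marking $v$ changes one entry for each edge of $O_v$. When $v$ moves, edges to neighbors of level above $j$ keep their owner and their entries. Each other edge at $v$ is filed again in $O(1)$ time. ∎

Both algorithms need the highest-level vertex of a changing set. We keep one list per level and a pointer to the highest nonempty list. The downward moves of the pointer are charged to insertions, at cost $O(\ell+1)$ for an insertion at level $\ell$.

### Draws and epochs

A *draw* of *weight* $\theta\ge1$ at a vertex $v$ picks an edge uniformly from a set of at least $\theta$ edges at $v$. The set and the weight are determined by the past.

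The algorithm may put the chosen edge into $M$ and start an *epoch* for it. The epoch ends when the edge is deleted, or earlier if the algorithm ends it. No vertex is ever in two epochs at once. A draw is *natural* if it starts an epoch that lasts until its edge is deleted. All other draws are *induced*.

For the analysis, we extend the $t$ given updates by deleting all remaining edges in a fixed order. This can only increase the total cost. The extended sequence has at most $t$ deletions, and every epoch ends.

Let $W$ be the total weight of all draws, and $I$ the total weight of the induced draws. In both algorithms the number of draws is bounded in terms of $n$ and $t$. The next lemma uses Solomon's idea [10] of ranking the chosen edge by its future deletion time.

**Lemma 3.3.** Suppose that $I\le W/4+A$ always holds, for a fixed number $A$. Then $\mathbf E[W]\le16t+2A$. Moreover, with probability at least $1-n^{-c}$,
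$$W\le32t+4A+4cn\ln n .$$

**Proof.** Order the $s$ candidates of a draw by the time of their next deletion. Call the draw *bad* if it picks one of the first $\lfloor s/4\rfloor$. The update sequence is fixed, so the draw is bad with probability at most $1/4$, conditioned on the past. Let $B$ be the total weight of the bad draws.

Consider a natural draw of weight $\theta$ at $v$ that is not bad. More than $\theta/4$ edges at $v$ are deleted during its epoch. A deletion is counted in this way by at most two epochs, one for each endpoint. These draws therefore have total weight at most $8t$, and
$$W\le I+B+8t\le W/4+A+B+8t.\tag{1}$$
Since $\mathbf E[B]\le\mathbf E[W]/4$, the first claim follows.

Every weight is at most $n$. For $x\in[0,1]$ we have $1+(e^x-1)/4\le e^{x/2}$. Hence $\exp((B-W/2)/n)$, evaluated after each draw, is a supermartingale with initial value $1$. By Markov's inequality, $B\le W/2+cn\ln n$ with probability at least $1-n^{-c}$. Substituting in (1) gives the second claim. ∎

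## 4 Fully dynamic algorithm with one eviction per update

In this section $\theta_\ell=12^\ell$. After every update two invariants hold.

1. $M$ is maximal.
2. The two endpoints of each matched edge are at the same level.

The basic subroutine is $\operatorname{lift}(S,j)$. Here $S$ is a single unmatched vertex, or a pair that is about to be matched, and no vertex of $S$ has level above $j$. The subroutine finds the least $h\ge j$ such that
$$\phi_x(h+1)<34\,\theta_{h+1}\quad\text{for all }x\in S,$$
and moves $S$ to level $h$. If $h>j$, we call the lift a *jump* of weight $\theta_h$. In that case some $x\in S$ had at least $34\,\theta_h$ neighbors below level $h$. Consequently all levels are at most some $L=O(\log n)$.

By Lemma 3.2 the lift costs $O(\theta_h)$. Immediately afterwards, marking a vertex of $S$ or searching for a free neighbor of it also costs $O(\theta_h)$. To *release* a vertex $x$ that has lost its mate, we call $\operatorname{lift}(\{x\},\operatorname{level}(x))$ and mark $x$ free.

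### Handling an edge update

**Step 1.** Update the lists. If a matched edge was deleted, release both its endpoints.

**Step 2.** While some free vertex has positive level, take a free vertex $v$ of highest level and call $\operatorname{lift}(\{v\},\operatorname{level}(v))$. Let $\ell$ be its resulting level.

- If $\phi_v(\ell)<\theta_\ell$, move $v$ to level $\ell-1$ and continue the loop. This is a *fall* of weight $\theta_\ell$.
- Otherwise draw a neighbor $w$ uniformly from those of level below $\ell$. This draw has weight $\theta_\ell$. If $w$ has a mate $w'$, remove $ww'$ from $M$, end its epoch if it has one, and release $w'$. Call $\operatorname{lift}(\{v,w\},\ell)$ and match $v$ with $w$. Start an epoch for $vw$ if this last lift was not a jump. Leave the loop.

**Step 3.** Examine each vertex released in this update. If the update was an insertion, also examine one endpoint of the new edge. If an examined vertex $x$ is still free, call $\operatorname{lift}(\{x\},\operatorname{level}(x))$ and search for a free neighbor $y$. If there is one, call $\operatorname{lift}(\{x,y\},\max(\operatorname{level}(x),\operatorname{level}(y)))$ and match $x$ with $y$.

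If the lift of $v$ in Step 2 is a jump, then a draw follows at once. So every iteration but the last lowers a level, and the loop terminates.

After Step 2, an edge with two free endpoints is either new or incident to a released vertex. Hence Step 3 restores Invariant 1. A pair is put on a common level when it is matched and does not move while it stays matched, which gives Invariant 2. The only edge that can be evicted is $ww'$.

### 4.1 Analysis of the algorithm

Let $J$ be the total weight of the jumps and $\Phi$ the total weight of the falls. The level of a draw, jump or fall of weight $\theta_\ell$ is $\ell$.

**Lemma 4.1.** The total time is $O(t+W+J+\Phi)$, and $\Phi\le17(W+J)$.

**Proof.** Fix an update. Let $\sigma$ be the highest level of a draw or jump in it, or $0$ if there is none.

Every vertex that is free during Step 3 has level at most $\sigma$. Indeed, if Step 2 made a draw, it did so at a highest free vertex. If it made none, it brought all free vertices to level $0$. Any later rise of a free vertex that stays free is a jump. It follows that every lift in Step 3 ends at level at most $\sigma$. The same holds for the release of $w'$ and the lift of $\{v,w\}$.

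Each iteration of Step 2, apart from these two operations, costs a constant times the weight of its fall or draw. A vertex released in Step 1 at level $j\ge1$ either falls from level $j$ in Step 2, or witnesses a draw at level at least $j$. So its release is paid for as well. The remaining work consists of $O(1)$ operations of cost $O(\theta_\sigma)$. This proves the time bound.

In one update, the level of a vertex is increased at most $15$ times in total: twice in Step 1, four times in Step 2, and three times for each of at most three vertices examined in Step 3. Each increase ends at level at most $\sigma$. Charge a fall to the latest increase of the same vertex. The falls charged to one increase start from distinct levels, so their total weight is at most $\frac{12}{11}\theta_\sigma$. Finally, $15\cdot\frac{12}{11}<17$. ∎

**Lemma 4.2.** $J\le W+Lt$.

**Proof.** Define the level of an edge as the larger level of its endpoints. Let $P$ be the sum of the levels of all edges. Then $P=0$ at the beginning and at the end.

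A jump of weight $\theta_h$ raises at least $34\theta_h$ edges from below level $h$ to level $h$. A fall from level $\ell$ lowers only the edges to neighbors below level $\ell$, each by one, and there are fewer than $\theta_\ell$ of them. A deletion lowers $P$ by at most $L$. Nothing else lowers $P$. Therefore
$$34J\le Lt+\Phi\le Lt+17(W+J),$$
which gives the claim. ∎

**Proof of Theorem 1.2.** A draw can be induced in two ways. Its epoch may be ended by a draw at a higher level, and each draw ends at most one epoch. Or the lift of $\{v,w\}$ may be a jump to a higher level. Hence
$$I\le(W+J)/12\le W/4+Lt .$$
Lemma 3.3 gives $\mathbf E[W]=O(t\log n)$, and $W=O((t+n)\log n)$ with high probability. Lemmas 4.1 and 4.2 bound the running time by $O(W+t\log n)$. ∎

## 5 Fully dynamic algorithm with O(k) update time

The factor $\log n$ in Section 4 pays for jumps, which raise vertices without giving them random mates. With two evictions available, a vertex that is already matched can make a draw. We use this to let vertices rise only when an epoch starts.

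In this section $\theta_\ell=k\cdot12^\ell$. The updates are divided into *blocks* of $k$, and a procedure called **repair** runs at the end of each block.

### 5.1 Invariants and a basic subroutine

After every update two invariants hold.

1. $M$ is maximal.
2. During an epoch, both endpoints of its edge stay at the level of its draw.

Other matched edges may join different levels. A vertex is *pending* if its level is positive and it is in no epoch.

The *height* $h(v)$ is the least $j\ge\operatorname{level}(v)$ with $\phi_v(j+1)<2\theta_{j+1}$. A *visit* to $v$ computes $h(v)$ and then marks $v$ or searches for a free neighbor of $v$. It costs $O(\theta_{h(v)})$ by Lemma 3.2.

A visit is *heavy* if $h(v)>\operatorname{level}(v)$. In that case
$$\phi_v(h(v))\ge2\theta_{h(v)}.\tag{2}$$
We record the greatest height $g$ of a heavy visit and a vertex $v^*$ attaining it. Initially $g=0$.

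To *fix* some vertices that have lost their mates, we first mark them all free. Then each one that is still free searches for a free neighbor, and is matched to it if there is one. This takes $O(1)$ visits per vertex and changes no level. A visited vertex is never in an epoch.

The subroutine $\operatorname{settle}(v,\ell)$ is called with $\ell\ge1$, under three preconditions:

- $\operatorname{level}(v)\le\ell$;
- $v$ is in no epoch of level $\ell$ or more;
- $\phi_v(\ell)\ge\theta_\ell$ or $\phi_v(\ell+1)\ge\theta_{\ell+1}$.

**Procedure settle$(v,\ell)$.**

1. While $\phi_v(\ell+1)\ge\theta_{\ell+1}$, increase $\ell$ by one.
2. Draw a neighbor $w$ of $v$ uniformly from those of level below $\ell$. This draw has weight $\theta_\ell$.
3. If $\phi_w(\ell+1)\ge\theta_{\ell+1}$, *abandon* the draw, call $\operatorname{settle}(w,\ell+1)$ and return.
4. Otherwise end any epoch that contains $v$ or $w$, and remove the matched edges at $v$ and $w$. Move $v$ and $w$ to level $\ell$, match them to each other, and start an epoch. Then fix their former mates, other than $v$ and $w$ themselves.

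After line 1 we have $\phi_v(\ell)\ge\theta_\ell$ and $\phi_v(\ell+1)<\theta_{\ell+1}$, so the draw is legitimate. The recursive call satisfies the preconditions. Apart from the visits in line 4, each invocation costs $O(\theta_\ell)$ by Lemma 3.2, where $\ell$ is the level of its draw.

An abandoned draw changes nothing. Thus a call, including its recursion, executes line 4 exactly once. It evicts at most two edges and leaves $M$ maximal.

### 5.2 Handling edge updates

When an edge is inserted, we file it. If both endpoints are free, we match them, using two visits. When an edge is deleted, we remove it from the lists. If it was matched, we end its epoch if it has one, and fix its endpoints. Neither operation evicts an edge.

After the last update of a block we run the following procedure.

**Procedure repair.**

1. Save the recorded values $g$ and $v^*$, and reset the record. Visits made from now on belong to the next block. The remaining lines use the saved values.
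2. While the highest level $\ell$ of a pending vertex exceeds $g$, take a pending vertex $v$ at level $\ell$.
   - If $\phi_v(\ell+1)\ge\theta_{\ell+1}$ or $\phi_v(\ell)\ge\theta_\ell$, call $\operatorname{settle}(v,\ell)$ and return.
   - Otherwise move $v$ to level $\ell-1$. This is a *fall* of weight $\theta_\ell$.
3. If $g>0$, call $\operatorname{settle}(v^*,g)$.

In line 2 the condition on $\phi_v(\ell+1)$ is tested first. So each iteration costs $O(\theta_\ell)$, excluding any call of settle.

We check the preconditions in line 3. No level has risen since the heavy visit to $v^*$, because settle makes its own visits only after moving $v$ and $w$. Thus $\operatorname{level}(v^*)<g$, and $v^*$ is in no epoch of level $g$ or more. Falls cannot decrease $\phi_{v^*}(g)$, and at most $k$ edges have been deleted since the visit. By (2),
$$\phi_{v^*}(g)\ge2\theta_g-k\ge\theta_g .$$

A repair calls settle at most once. Therefore only every $k$th update evicts edges, and it evicts at most two.

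### 5.3 Analysis of the algorithm

We pad the extended update sequence with void updates, so that it ends with a repair. The graph is empty at that point, so the last repair makes no draws and no visits. Let $\Phi$ again denote the total weight of the falls.

The key fact is that every repair does something as expensive as the most expensive visit of its block.

**Lemma 5.1.** Let $H$ be the greatest height of a visit in a block. If $H\ge1$, the repair that ends the block makes a draw at level at least $H$, or a fall from level $H$.

**Proof.** Suppose first that $g=H$. Then the repair calls settle in line 2 or line 3, at a level that is at least $H$.

Otherwise $g<H$, and a visit of height $H$ was not heavy. Its vertex $x$ was at level $H$ and in no epoch. No level has changed and no epoch has started since that visit, so $x$ is pending at level $H$ when the repair begins. As long as $x$ stays there, the loop in line 2 works at levels at least $H$. So the loop either calls settle at such a level or makes $x$ fall. ∎

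**Lemma 5.2.** The total time is $O(k(t+W))$.

**Proof.** A vertex rises only in line 4 of settle, which raises at most two vertices to the level of the draw. Until its next rise, a vertex falls from distinct levels. Hence $\Phi\le2\cdot\frac{12}{11}W$. All work outside visits takes $O(t+W+\Phi)$ time.

There are $O(t)$ visits altogether, so the visits of height $0$ cost $O(kt)$. Each block contains $O(k)$ visits. If its greatest height is $H\ge1$, they cost $O(k\theta_H)$. Charge this to the draw or fall given by Lemma 5.1. No draw or fall is charged twice, so these charges sum to $O(k(W+\Phi))$. ∎

**Proof of Theorem 1.1.** Assign each abandoned draw to the draw that follows it. Assign every other induced draw to the draw that ends its epoch. A draw receives at most three others: one abandoned draw, and the draws of the epochs at $v$ and at $w$.

All three have a lower level than the draw that receives them. For the epoch at $v$ this is a precondition of settle. For the epoch at $w$ it follows from Invariant 2. So $I\le3W/12=W/4$.

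Lemma 3.3 with $A=0$ gives $\mathbf E[W]\le16t$, and $W=O(t+n\log n)$ with high probability. Lemma 5.2 completes the proof. For $k=1$, Observation 3.1 gives at most nine changes per update. ∎

## 6 Tightness of the bounds

In the OMv problem we are given an $N\times N$ Boolean matrix $A$ and then $N$ vectors $x$, one at a time. We must output the Boolean product $Ax$ before seeing the next vector. The OMv conjecture states that no algorithm with error probability at most $1/3$ does this in time $O(N^{3-\varepsilon})$ for a constant $\varepsilon>0$.

In the OuMv problem each of the $N$ queries is a set $U$ of rows and a set $V$ of columns, and asks whether $A$ has a $1$ in $U\times V$. Henzinger, Krinninger, Nanongkai and Saranurak [8] showed that the conjecture also rules out total time $O(N^{3-\varepsilon})$ for OuMv, even after polynomial preprocessing.

Both reductions use a graph with pendant edges of the kind used in [8]. For an $s\times s$ matrix, take a vertex for each row and each column, and a *core edge* for each entry $1$. Join each of these $2s$ vertices to a private new vertex by a *guard edge*.

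We *open* a row or column by deleting its guard edge, and *close* it by inserting that edge again. Maximality has two consequences.

- A closed vertex is always matched.
- Every core edge between two open vertices has an endpoint that is matched by a core edge.

From the reported changes we maintain a list of the core edges in $M$.

### 6.1 Oblivious adversaries

**Proof of Theorem 1.3.** Suppose that such an algorithm exists. We solve OMv by splitting the matrix into blocks and removing rows once their answer is known, as in [8, 12].

Put $s=N^{1/c}$ and choose $n$ so that $k=s^{1+\delta}$. Then $n\ge4s$ for large $N$. Take the constant $c\ge3$ large enough that preprocessing on $n$ vertices takes time $O(s^c)$. Split $A$ into $(N/s)^2$ blocks of size $s\times s$. Run one copy of the algorithm for each block, padded with isolated vertices. We use two operations on a copy.

- A *reset* deletes all edges, inserts the guard edges, and then inserts the core edges. It takes $O(s^2)$ updates.
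- A *test* of $(U,V)$ opens $U\cup V$, decides whether a core edge joins $U$ and $V$, and closes $U\cup V$. It takes $O(s)$ updates.

The decision is made as follows. If $M$ contains an edge between $U$ and $V$, the answer is yes. Otherwise we scan the row and the column of every core edge of $M$. By maximality, this finds an edge between $U$ and $V$ if there is one. We reset a copy before its first test, after every positive test, and after $s$ tests without a reset.

*Cost of the scans.* Consider the time since the graph of a copy was last empty. Suppose that a core edge enters $M$ in an update with no eviction.

This cannot happen while core edges are being inserted, since their endpoints are then closed and hence matched. It cannot happen when a vertex is closed, since both its endpoints would have been free beforehand. So it happens when a vertex is opened, and both its endpoints are then open. The edge therefore joins $U$ and $V$, and the current test is positive.

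It follows that whenever we scan, every core edge of $M$ entered in an update that made an eviction. By Observation 3.1, an update with $e\ge1$ evictions adds at most $4e$ edges. Each is scanned at most $s$ times before the next reset, at cost $O(s)$. The scans therefore cost $O(s^2)$ per eviction.

*Computing a product.* Given $x$, process each group of $s$ rows, starting with $U$ equal to the whole group. For each block in these rows, test $U$ against the columns of the block at which $x$ is $1$. After a positive test, compute the product for this block directly in $O(s^2)$ time, and remove from $U$ the rows whose answer is now known to be $1$. There are at most $N$ positive tests per vector.

Every test is answered correctly, whatever the random choices. Hence the updates given to each copy depend only on the OMv input, and the oblivious guarantee applies. The total number of updates is
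$$t=O(N^3/s+N^2s^2)=O(N^3/s).$$
Preprocessing takes $O(N^3/s^2)$ time. The remaining expected time is
$$O\big(t\,(k^{1-\delta}+s^2/k)\big)=O\big(t\,s^{1-\delta^2}\big)=O\big(N^{3-\delta^2/c}\big).$$
Stopping after three times the expected running time contradicts the conjecture. ∎

### 6.2 Adaptive adversaries

Let $b=2^{\lceil2/\delta\rceil}$ and $k=20(6b+4)$. Take an OuMv instance of size $s$, padded so that $s$ is a power of $b$. Build its graph on $n=4s$ vertices, inserting the guard edges first.

Call the state *clean* if all rows and columns are closed and $M$ consists of the guard edges. When all rows and columns are closed, we can *clean* as follows: while $M$ contains a core edge, delete that edge and insert it again. This is where we use adaptivity.

**Lemma 6.1.** While all rows and columns are closed, an update of a core edge that makes $e$ evictions adds at most $2e$ core edges to $M$.

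**Proof.** All rows and columns are matched before the update. So both endpoints of an added core edge have just lost their mates. They cannot be the two endpoints of a deleted edge, since that edge is absent. Hence one of them is an endpoint of an evicted edge. ∎

An *attempt* of size $z$ is made on sets $U,V$ with $|U|,|V|\le z$, starting from a clean state. It opens $U\cup V$, reads $M$, closes $U\cup V$, and cleans. The attempt is *accepted* if at most $z/b$ evictions occur before $M$ is read. Otherwise it is *rejected*.

**Lemma 6.2.** An attempt of size $z$ with $e$ evictions in total uses at most $6z+4e$ updates. If it is accepted, it yields either a core edge between $U$ and $V$, or sets $U'\subseteq U$ and $V'\subseteq V$ such that $|U'|+|V'|\le z/b$ and every core edge between $U$ and $V$ meets $U'\cup V'$.

**Proof.** Until cleaning begins, a core edge of $M$ either joins $U$ and $V$, or has an endpoint outside $U\cup V$ whose guard edge was evicted during the attempt. At most $z$ edges of $M$ are of the first kind. Together with Lemma 6.1, this shows that cleaning deletes at most $z+2e$ edges, using two updates for each. Opening and closing take at most $4z$ updates.

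Suppose that the attempt is accepted and that $M$, when read, has no edge between $U$ and $V$. Let $U'$ and $V'$ be the matched vertices of $U$ and $V$. Their mates are distinct vertices whose guard edges were evicted, so $|U'|+|V'|\le z/b$. The last assertion follows from maximality. ∎

**Proof of Theorem 1.4.** Suppose that such an algorithm exists. After building the graph we clean once. To answer a query $(U,V)$ of size $z$, we repeat attempts until one is accepted.

- If it yields an edge, the answer is yes.
- If it yields no edge and $z=1$, then $U'=V'=\emptyset$ and the answer is no.
- Otherwise split $U$ into parts $U_1,\dots,U_b$ and $V$ into parts $V_1,\dots,V_b$, each of size at most $z/b$. Recursively answer the $2b$ queries $(U',V_i)$ and $(U_i,V')$ of size $z/b$. The answer is yes if and only if one of them is.

An OuMv query is a query of size $s$. At depth $i$ of its recursion there are at most $(2b)^i$ queries of size $s/b^i$. The sizes of its accepted attempts therefore sum to at most
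$$\sum_{i=0}^{\log_b s}2^i s\le2s^{1+\delta/2}.$$

A rejected attempt of size $z$ with $e$ evictions has $z<be$, so it uses at most $(6b+4)e$ updates. By Lemma 6.1, the initial cleaning uses at most four updates per eviction.

Consequently, at any moment during the $s$ OuMv queries, the number of updates made so far is at most
$$T+(6b+4)E,$$
where $E$ is the number of evictions so far and $T=s^2+8s+12s^{2+\delta/2}$. The term $s^2+8s$ covers the construction of the graph and the attempt in progress.

Run the reduction for $t=3T$ updates, padding with arbitrary updates if it finishes earlier. By Markov's inequality, with probability at least $9/10$ these updates make at most $10t/k$ evictions. In that case
$$T+(6b+4)E\le t/3+t/2<t,$$
so all queries are answered within the $t$ updates.

With probability at least $9/10$, the time used is $O(t\,n^{1-\delta})=O(s^{3-\delta/2})$. The bookkeeping of the reduction is linear in the number of updates, the number of reported changes and the sizes of the attempts. We have therefore solved OuMv in time $O(s^{3-\delta/2})$ with probability at least $4/5$, contradicting the conjecture. ∎

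## 7 Postscript

Against an oblivious adversary, an eviction rate of $1/k$ permits update time $O(k)$. Under the OMv conjecture, the exponent of $k$ cannot be improved. Against an adaptive adversary, under the same conjecture, a small constant eviction rate already forces nearly linear time.

Several questions remain open.

- Our bounds on recourse hold in the worst case, but our time bounds are amortized.
- The high-probability bound in Theorem 1.1 has an additive term that Solomon's bound [10] avoids.
- We do not know whether one eviction per update, rather than two, suffices for constant update time.
- Theorem 1.4 concerns small eviction rates. We do not know whether every constant bound on recourse forces polynomial update time against an adaptive adversary.
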